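# The growth of matter perturbations on all scales in $f(T)$ gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the linear scalar perturbation equations of $f(T)$ gravity with pressureless matter exactly, for arbitrary $f$ and at every wavenumber $k$. The product of $1+f_T$ and the comoving curvature perturbation is conserved, and the growing mode of the density contrast is proportional to $D(z)+S(z)/k^2$, where $D$ and $S$ are integrals over the background. For the power law model $f\propto(-T)^n$, this gives the growth index $\gamma(k,z)$ in closed form. For $0<|n|\le1/4$ and $\Omega_m\ge1/4$, we prove that the growth factor crosses its $\Lambda$CDM value at exactly one wavenumber. At fixed $k$ and $n\neq0$, the growth index has no finite limit as $z\to\infty$. We also bound the error of the sub-horizon approximation with an optimal constant, and show that the microwave background quadrupole is infrared divergent if a scale-invariant or red spectrum extends to $k=0$.

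## I. Introduction

The accelerated expansion of the Universe [1] may be caused by dark energy or by a change in the law of gravity on large scales. One much studied possibility of the second kind is $f(T)$ gravity [2], in which the torsion scalar $T$ of the teleparallel action is replaced by $T+f(T)$. Its expansion history can be imitated by dark energy, so a test of the theory must also use the growth of structure. The standard quantities for this purpose are the growth factor $g$ and the growth index $\gamma$ [3],

$$g\equiv\frac{d\ln|\Delta|}{d\ln a}=\Omega_m^{\gamma},\tag{1}$$

where $\Delta$ is the comoving density contrast of matter and $\Omega_m$ is its fractional energy density.

Well inside the Hubble radius, $\Delta$ obeys [4]

$$\ddot\Delta+2H\dot\Delta-\frac{4\pi G}{1+f_T}\,\rho\,\Delta=0 .\tag{2}$$

Fu, Wu and Yu [5] integrated this equation numerically for the power law model. They found that the form $\gamma_0+\gamma_1z/(1+z)$ of Ref. [6] fits the result well, and that $\gamma_0$ and $\gamma_1$ grow with the exponent $n$. They also found that $\gamma$ tends to an $n$-dependent constant at high redshift, and proposed this constant as a signature of the model. Observational constraints on a wider class of models followed [7]. Basilakos [8] obtained the approximation $6/(11-6n)$ for the constant by the method of Ref. [9].

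Equation (2) is not adequate on large scales. Li, Sotiriou and Barrow [10] showed numerically that an additional tetrad perturbation causes large departures from $\Lambda$CDM there. The sub- and super-horizon limits were examined in Ref. [11]. Golovnev and Koivisto [12] gave a systematic derivation of the Newtonian gauge equations and pointed out their large gravitational slip. Such equations have been used in Boltzmann codes [13], and Capozziello *et al.* [14] reduced them to a $k$-dependent equation for $\Delta$, which they solved numerically for several models. Current analyses rely either on Eq. (2) [15] or on numerical integration of the full system [16]. To our knowledge, no solution valid at all wavenumbers has been given.

In this paper, we obtain that solution for every $f$, with no sub-horizon or quasi-static approximation and no expansion about $\Lambda$CDM. We then use it to determine the growth index of the power law model as a function of both redshift and scale. Our results show that the behavior found in Ref. [5] holds on small scales but is reversed at a definite wavenumber, and that the high-redshift constant exists only if the limit $k\to\infty$ is taken first.

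## II. The $f(T)$ theory and its perturbations

We use the conventions of Ref. [5]. The background is spatially flat, with tetrad $\mathrm{diag}(1,a,a,a)$, $T=-6H^2$, and $a=1$ today. Radiation is neglected, so $\rho\propto a^{-3}$ and

$$H^2=\frac{8\pi G}{3}\rho-\frac f6-2H^2f_T .\tag{3}$$

A dot denotes $d/dt$ and a prime denotes $d/d\ln a$. We define

$$F=1+f_T,\qquad P=HF,\qquad \omega=\frac{\Omega_m}{F},\tag{4}$$

and consider smooth backgrounds with $H>0$ and $F>0$. The time derivative of Eq. (3) is then

$$\dot P=-4\pi G\rho,\qquad\text{or}\qquad \frac{P'}{P}=-\frac32\,\omega .\tag{5}$$

The power law model is

$$f=\alpha(-T)^n,\qquad \alpha=(6H_0^2)^{1-n}\,\frac{1-\Omega_{m0}}{2n-1},\tag{6}$$

and we take $n<1/2$ throughout. It is $\Lambda$CDM for $n=0$. With $x\equiv1-\Omega_m$, Eq. (3) gives $x=(1-\Omega_{m0})(H/H_0)^{2n-2}$. Hence

$$F=1+bx,\qquad b=\frac{n}{1-2n}>-\frac12,\tag{7}$$

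$$\frac{H'}{H}=-\frac32\,\frac{1-x}{1-nx},\qquad x'=\frac{3(1-n)x(1-x)}{1-nx},\tag{8}$$

$$H\propto x^{-\nu},\qquad a^3\propto\frac{x^{2\nu}}{1-x},\qquad \nu=\frac1{2(1-n)}\in(0,1).\tag{9}$$

As the Universe expands, $x$ increases from 0 to 1, and $0<\omega<1$.

In the Newtonian gauge, the perturbed metric is

$$ds^2=(1+2\phi)dt^2-a^2(1-2\psi)\delta_{ij}dx^idx^j .$$

The tetrad also contains a scalar boost $\zeta$, which does not appear in the metric. Let $\delta=\delta\rho/\rho$, and write the peculiar velocity of matter as $-\nabla v/a$. For a Fourier mode with $k>0$, the field equations are

$$\frac{k^2}{a^2}F\psi+3H\left[(F\psi)^{\cdot}+P\phi\right]=-4\pi G\rho\,\delta,\tag{10}$$

$$(F\psi)^{\cdot}+P\phi=4\pi G\rho\,v,\tag{11}$$

$$k^2\zeta=3a\Big(\dot\psi+H\phi-\frac{\dot H}{H}\psi\Big),\qquad F(\phi-\psi)=-a\dot F\zeta .\tag{12}$$

These are Eqs. (11), (8), (6) and (9) of Ref. [12] in cosmic time, with a missing factor $a^{-2}$ restored in the last one (compare Eq. (36) of Ref. [14]). When $f$ is linear, $\zeta$ drops out and its equation can be ignored. Conservation of matter gives

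$$\dot\delta=3\dot\psi-\frac{k^2}{a^2}v,\qquad \dot v=\phi .\tag{13}$$

The trace of the spatial field equations follows from the others by the Bianchi identity [12]. The comoving density contrast and the comoving curvature perturbation are

$$\Delta=\delta+3Hv,\qquad \mathcal R=\psi+Hv .\tag{14}$$

## III. Growth index of $f(T)$ models on all scales

### A. Arbitrary $f$

In general relativity, $\mathcal R$ is constant for dust, and its conservation provides a first integral of the perturbation equations [17]. We look for the counterpart of this fact. Substituting $\phi=\dot v$ and $4\pi G\rho=-\dot P$ into Eq. (11) gives $(F\psi+Pv)^{\cdot}=0$. Therefore

$$(1+f_T)\,\mathcal R=\mathcal C,\tag{15}$$

where $\mathcal C$ depends on $\mathbf k$ but not on time. This holds at every wavenumber.

Equations (10) and (11) combine into a Poisson equation, and the first of Eqs. (13) can be written in terms of $\Delta$:

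$$k^2F\psi=a^2\dot P\,\Delta,\qquad \dot\Delta=3\dot{\mathcal R}-\frac{k^2}{a^2}v .\tag{16}$$

Since $Pv=\mathcal C-F\psi$, the Poisson equation yields

$$\frac{k^2}{a^2}v=\frac{\mathcal Ck^2}{a^2P}-\frac{\dot P}{P}\Delta .\tag{17}$$

Define the background function $W=3a^2H\dot F/F$. Equation (15) then gives $3\dot{\mathcal R}=-\mathcal CW/(a^2P)$, and the second of Eqs. (16) becomes

$$\frac{d}{dt}\Big(\frac{\Delta}{P}\Big)=-\mathcal C\,\frac{k^2+W}{a^2P^2}.\tag{18}$$

Thus the general solution is

$$\Delta=\mathcal C_-P-\mathcal C\,(k^2D+S),\tag{19}$$

where $\mathcal C_-$ is a second constant and

$$D=HF\int\frac{da}{a^3H^3F^2},\qquad S=3HF\int\frac{dF}{HF^3}.\tag{20}$$

Neither $D$ nor $S$ depends on $k$. For $F=1$, $S$ vanishes and $D$ is the integral of Heath [18].

Conversely, every choice of $\mathcal C$ and $\mathcal C_-$ gives a solution. Define $\psi$ by the Poisson equation, $v$ by Eq. (15), $\phi=\dot v$ and $\delta=\Delta-3Hv$. Reversing the steps above gives Eqs. (10), (11) and (13).

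It remains to check Eqs. (12). By Eq. (11), the first of them gives $k^2\zeta=-3a\dot P\mathcal R/P$. Since $a^3\dot P$ is constant, differentiating the Poisson equation gives

$$(F\psi)^{\cdot}=-P\psi-\dot Pv+\frac{3a^2\dot P\dot{\mathcal R}}{k^2}.$$

Inserting this in Eq. (11), we find

$$\phi-\psi=-\frac{3a^2\dot P\dot{\mathcal R}}{k^2P}=-\frac{3\omega}{2F}\,\frac{\mathcal CW}{k^2}.\tag{21}$$

Because $\dot{\mathcal R}=-\mathcal R\dot F/F$, this equals $-a\dot F\zeta/F$, as required.

To compare with earlier work, multiply Eq. (18) by $a^2P^2$, differentiate, and use $\ddot P=-3H\dot P$. The result is

$$\ddot\Delta+2H\dot\Delta-\frac{4\pi G}{F}\rho\,\Delta=-\frac{\mathcal C\,\dot W}{a^2P}=\frac{\dot W}{k^2+W}\Big(\dot\Delta-\frac{\dot P}{P}\Delta\Big).\tag{22}$$

The last form agrees with Eqs. (59)–(61) of the arXiv version of Ref. [14], except that we find 12 in place of 6 in the $f_{TT}^2$ term of the friction coefficient. Its singularity at $k^2+W=0$ is only apparent, since Eq. (19) is regular there.

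Equation (22) shows that $D$ solves Eq. (2). It also shows that Eq. (2) is exact at finite $k$ if and only if $W$ is constant. This qualifies the remark in Sec. 8 of Ref. [12] that the equation is exact for dust on all scales.

Suppose now that there is a standard matter era, in the sense that $F\to1$, $a^3H^2$ tends to a positive constant, and $W$ stays bounded as $a\to0$. The integrals (20) can then be started at $a=0$. In this limit $D\simeq\frac25(aH)^{-2}\propto a$, $S=O(a)$ and $P\propto a^{-3/2}$. Since $\psi\propto\Delta/(aF)$, the potential is bounded at early times precisely when $\mathcal C_-=0$. The growing mode is therefore

$$\Delta=-\mathcal Ck^2D\,(1+\epsilon),\qquad \epsilon\equiv\frac{S}{k^2D},\tag{23}$$

and $\mathcal C$ is the curvature perturbation deep in the matter era.

Let $g_s=D'/D$ and, where $S\ne0$, $g_l=S'/S$. These are the growth factors in the small-scale and large-scale limits. At any wavenumber,

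$$g=\frac{g_s+\epsilon g_l}{1+\epsilon}.\tag{24}$$

So, in every such theory, $g$ at fixed redshift is a fractional linear function of $k^2$. Its values at three wavenumbers determine it at all others.

Redshift-space distortions are sensitive to the velocity, and hence to $g_v\equiv-k^2v/(a^2H\Delta)$. This equals $g$ in general relativity, whereas here Eq. (17) gives

$$g_v=\frac{g_s-\frac32\omega\epsilon}{1+\epsilon}.\tag{25}$$

### B. The power law model

For the model (6), $W\propto a^{2-3n}\to0$ at early times, so Eq. (23) applies. Using Eqs. (7)–(9) and integrating over $xu$ with $0\le u\le1$, we obtain

$$D=\frac{I(x)}{a^2H^2F},\qquad I=\frac{2\nu}{3}\,\frac{(1+bx)^2}{(1-x)^{2/3}}\int_0^1\frac{u^{5\nu/3-1}(1-nxu)}{(1-xu)^{1/3}(1+bxu)^2}\,du .\tag{26}$$

The function $I$ is positive and analytic on $0\le x<1$, with $I(0)=2/5$.

In the same way, $S=3bxF\int_0^1u^\nu(1+bxu)^{-3}du$. The substitution $u=(1-\tau)/(1+bx\tau)$ turns this into

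$$S=\frac25\,c_n\frac{xJ(x)}{F},\qquad c_n=\frac{15\,n(1-n)}{(1-2n)(3-2n)},\tag{27}$$

$$J=(\nu+1)\int_0^1(1-\tau)^\nu(1+bx\tau)^{1-\nu}d\tau={}_2F_1(\nu-1,1;\nu+2;-bx).\tag{28}$$

In particular, $S$ has the sign of $n$. Differentiating Eqs. (20) gives

$$g_s=\frac1I-\frac32\omega,\qquad g_l=\frac32\,\omega\left[\frac{3-2n}{(1-nx)J}-1\right],\tag{29}$$

while

$$\epsilon=\frac25\,c_n\,\frac{xJ}{I}\,\frac{a^2H^2}{k^2}.\tag{30}$$

Wherever $g>0$, the exact growth index is thus

$$\gamma(k,z)=\gamma_s(z)+\frac1{\ln\Omega_m}\ln\frac{1+\epsilon g_l/g_s}{1+\epsilon},\qquad \gamma_s=\frac{\ln g_s}{\ln\Omega_m}.\tag{31}$$

The function studied in Refs. [5, 8] is $\gamma_s$.

We next consider high redshifts. Since $D$ solves Eq. (2), $g_s$ satisfies $\mathcal E[g_s]=0$, where

$$\mathcal E[u]\equiv u'+u^2+\Big(2+\frac{H'}{H}\Big)u-\frac32\omega .\tag{32}$$

Inserting $g_s=1-\gamma_\infty x+O(x^2)$ gives $(11-6n)\gamma_\infty=3(1-n)+3(1+b)$, that is,

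$$\lim_{z\to\infty}\gamma_s=\gamma_\infty=\frac{6(1-n)^2}{(1-2n)(11-6n)}.\tag{33}$$

This also follows from the general formula of Ref. [9] if one does not expand in $n$. It gives $0.584$ for $n=0.1$ and $0.711$ for $n=0.25$, matching the numerical values $0.58$ and $0.71$ of Ref. [5]. The expression of Ref. [8] agrees with it to first order in $n$, but gives $0.632$ for $n=0.25$.

At fixed $k$ and $n\ne0$ the limit is different. As $z\to\infty$, we have $g_l-g_s\to2-3n$ and $\epsilon\simeq c_nx\,a^2H^2/k^2\to0$, while $a^2H^2\simeq\Omega_{m0}H_0^2(1+z)$. Equation (31) therefore gives

$$\gamma(k,z)=-(2-3n)\,c_n\,\Omega_{m0}\frac{H_0^2}{k^2}\,(1+z)\,[1+o(1)].\tag{34}$$

The growth index of each mode tends to $-\infty$ for $n>0$ and to $+\infty$ for $n<0$. This is not an instability, since $g\to1$. It means that the leading departure of $g$ from unity is of order $\epsilon$ rather than of order $1-\Omega_m$. In the real Universe, the range of redshifts over which this applies is limited by radiation.

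## IV. Growth index parametrization and observational consequences

By Eq. (34), no bounded function of redshift, such as $\gamma_0+\gamma_1z/(1+z)$, approximates $\gamma$ uniformly at fixed $k$. Such a form should be used for $\gamma_s$ only. Equation (31) then extends it to all scales with no new parameter, because $1/I=\Omega_m^{\gamma_s}+\frac32\omega$ and $J$ is explicit. We now determine how the result depends on $n$ and $k$.

### A. Preliminary bounds

Suppose that $dy/dN+py=r$, where $y$ is bounded and $p$ has a positive limit as $N\to-\infty$. Then

$$y(N)=\int_{-\infty}^{N}r(N_1)\exp\Big(-\int_{N_1}^{N}p\Big)\,dN_1 ,\tag{35}$$

so $y$ has the sign of $r$ whenever that sign is fixed.

Let $u(x)$ be smooth with $u(0)=1$. The difference $y=u-g_s$ obeys such an equation, with $N=\ln a$, $r=\mathcal E[u]$ and $p=u+g_s+2+H'/H\to5/2$. Hence $\mathcal E[u]>0$ for $0<x<1$ implies $u>g_s$, and $\mathcal E[u]<0$ implies $u<g_s$.

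Equation (5) gives $\omega'/\omega=-3-H'/H+\frac32\omega$, and so

$$\mathcal E[\omega]=-\frac52\,\omega(1-\omega)<0,\qquad \mathcal E[1]=3-\frac32\,\frac{1-x}{1-nx}-\frac32\omega>0 .$$

Therefore

$$\omega<g_s<1 .\tag{36}$$

In Eq. (28), the weight $(\nu+1)(1-\tau)^\nu$ is a probability density with mean $1/(\nu+2)$. Moreover,

$$\min(1,F)\le(1+bx\tau)^{1-\nu}\le1+(1-\nu)bx\tau .$$

Averaging gives

$$\min(1,F)\le J\le1+\frac{nx}{5-4n}.\tag{37}$$

### B. Dependence on $n$

Regard $g_s$ as a function of $x$ and $n$, which is smooth by Eq. (26). With $N=\frac13\ln[x/(1-x)]$, the equation $\mathcal E[g_s]=0$ reads $dg_s/dN=\Phi$, where

$$\Phi=\frac{1-nx}{1-n}\Big(\frac32\omega-g_s^2-2g_s\Big)+\frac{3(1-x)g_s}{2(1-n)}.$$

The derivative $y=\partial g_s/\partial n$ satisfies $dy/dN+py=r$. Here $p=-\partial\Phi/\partial g_s$ tends to $5/[2(1-n)]$ as $x\to0$, and

$$r=\frac{1-x}{(1-n)^2}\Big(\frac32\omega-g_s^2-\frac{g_s}{2}\Big)-\frac{3(1-nx)\,x\,\omega}{2(1-n)(1-2n)^2F}.$$

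Since $g_s>\omega$, the first bracket is less than $\omega(1-\omega)=(1-n)x\omega/[(1-2n)F]$. Hence

$$r<\frac{x\,\omega}{(1-n)(1-2n)^2F}\Big[(1-2n)(1-x)-\frac32(1-nx)\Big],\tag{38}$$

which is negative for $n\ge-1/4$. By Eq. (35), $y<0$.

It follows that, at every fixed $\Omega_m\in(0,1)$, $\gamma_s$ increases strictly with $n$ on $-1/4\le n<1/2$. At $z=0$, this proves the dependence of $\gamma_0$ on $n$ that was seen numerically in Ref. [5].

### C. Dependence on $k$

Let $g_\Lambda$ be the $\Lambda$CDM growth factor at the same $\Omega_m$. In this subsection we assume $0<|n|\le1/4$ and $x\le3/4$. The second condition covers all $z\ge0$ if $\Omega_{m0}\ge1/4$.

First let $n>0$. For $\Lambda$CDM, the function $u=\sqrt{1-x}$ gives $\mathcal E[u]=\frac12u(1-u)>0$, so $g_\Lambda<\sqrt{1-x}$.

Next, Eq. (37) gives $(1-nx)J\le1-\frac34nx$. The ratio $(3-2n)/(1-\frac34nx)$ decreases with $n$ for $x\le3/4$, and $F\le1+x/2$. Also $\sqrt{1-x}\ge1-\frac23x$ on this interval, by concavity. Setting $n=1/4$ in the ratio, we obtain from Eq. (29)

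$$\frac{g_l}{\sqrt{1-x}}\ge\frac{(3-2x)(24+3x)}{(2+x)(16-3x)}>1 .$$

The last inequality is equivalent to $49x+3x^2<40$, which holds for $x\le3/4$. Together with Sec. IV B, this gives

$$g_s<g_\Lambda<g_l\qquad(n>0).\tag{39}$$

Now let $n<0$. Equation (37) gives $(1-nx)J\le1+\frac56|n|x$, and so $(3-2n)/[(1-nx)J]\ge3$. Thus

$$g_l\ge3\omega>3(1-x)\ge1-\frac x3 .$$

On the other hand, the inequalities $1-nx\ge1$, $1-n\le5/4$ and $\omega\le1-\frac56x$ imply

$$\mathcal E\Big[1-\frac x3\Big]\ge\frac23x+\frac{31}{36}x^2>0,$$

so $g_s<1-x/3$. Hence

$$g_\Lambda<g_s<g_l\qquad(n<0).\tag{40}$$

We can now read off the scale dependence from $g=g_s+(g_l-g_s)\,\epsilon/(1+\epsilon)$.

- For $n>0$, $g$ decreases strictly with $k$, from $g_l$ to $g_s$. Growth is slower than in $\Lambda$CDM on small scales and faster on large scales.
- For $n<0$, the density contrast changes sign at $k_0=\sqrt{-S/D}$, where the matter power spectrum has a zero. For $k>k_0$, $g$ increases strictly from $-\infty$ to $g_s$. For $k<k_0$, $g>g_l$.

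In both cases $g=g_\Lambda$ at exactly one wavenumber,

$$k_*^2=\frac SD\,\frac{g_l-g_\Lambda}{g_\Lambda-g_s},\tag{41}$$

and $\gamma-\gamma_\Lambda$ changes sign there. At high redshift, Eqs. (30) and (33) give

$$\frac{k_*^2}{a^2H^2}\to\frac{(2-3n)\,c_n}{\gamma_\infty-6/11}=\frac{55(1-n)(2-3n)(11-6n)}{2(3-2n)(6-n)}.\tag{42}$$

As $n\to0$ this tends to $605/18$, so $k_*\simeq5.8\,aH$. At these redshifts the reversal therefore occurs inside the Hubble radius, however small $n$ is.

### D. Accuracy of the sub-horizon approximation

We return to arbitrary $n<1/2$, $n\neq0$, and $0<x<1$. The relative error made by keeping only $D$ in Eq. (23) is $\epsilon$. By Eqs. (29) and (30),

$$|\epsilon|=|c_n|\,x\,\frac{a^2H^2}{k^2}\cdot J\Big(\frac25g_s+\frac35\omega\Big).$$

For $n<0$, the last factor is less than 1 by Eqs. (36) and (37). For $n>0$, it is less than $(1+x/6)(1-3x/5)<1$. Thus, at all redshifts and wavenumbers,

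$$|\epsilon|<|c_n|\,(1-\Omega_m)\,\frac{a^2H^2}{k^2}.\tag{43}$$

The factor tends to 1 as $z\to\infty$, so the constant $|c_n|$ cannot be lowered.

We also have $\omega\le(1-nx)J$. For $n>0$ this follows from $J\ge1$, and for $n<0$ from $J\ge F$ and $F^2\ge1-x$. Both $g_l+\frac32\omega$ and $g_s+\frac32\omega$ therefore lie in $(0,\frac32(3-2n)]$, and the latter is below $5/2$. For $|\epsilon|<1$, Eqs. (24) and (25) give

$$|g-g_s|<\frac32(3-2n)\frac{|\epsilon|}{1-|\epsilon|},\qquad |g_v-g_s|<\frac52\,\frac{|\epsilon|}{1-|\epsilon|}.\tag{44}$$

By Eq. (9), $xa^2H^2$ increases with time, so for $z\ge0$ the bound (43) is largest today. Take $|n|\le1/4$, for which $|c_n|\le9/4$, together with $\Omega_{m0}\ge1/4$ and $k\ge30H_0\simeq0.01\,h\,\mathrm{Mpc}^{-1}$. Then $|\epsilon|<1.9\times10^{-3}$, and both $g$ and $g_v$ are within $0.01$ of $g_s$ at every $z\ge0$. The growth data used in Ref. [5] have uncertainties of at least $0.1$, so the use of Eq. (2) for such modes is justified.

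### E. The microwave background quadrupole

The largest scales behave very differently. Equations (17) and (23) give

$$\frac{k^2}{a^2}v\;\to\;-\frac32H\omega S\,\mathcal C\qquad(k\to0).\tag{45}$$

An arbitrarily long wave therefore produces a finite shear. This is why the usual argument for conserved super-horizon curvature [19], which neglects shear, does not apply.

The perturbed expansion tensor of the dust is $(H-\dot{\mathcal R})\delta_{ij}+k_ik_jv/a^2$. Its trace is fixed by Eq. (16), and its trace-free part by the velocity field. Suppose that photons last scatter instantaneously at $t_e$ and are isotropic in the dust frame at that time. The fractional temperature perturbation seen by a comoving observer is [20]

$$\Theta=\Theta_e\,e^{i\mathbf k\cdot\mathbf x(t_e)}+\int_{t_e}^{t_0}\Big(\dot{\mathcal R}-\mu^2\frac{k^2}{a^2}v\Big)e^{i\mathbf k\cdot\mathbf x(t)}dt .\tag{46}$$

Here $\mathbf x(t)$ is the unperturbed ray and $\mu$ is the cosine of the angle between the ray and $\mathbf k$. For adiabatic perturbations, $\Theta_e=\Delta(t_e)/3$, so $\Theta_e/\mathcal C$ is bounded as $k\to0$.

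The time interval is finite, so we may let $k\to0$ under the integral. The quadrupole part of $\Theta$ tends to $A\,\mathcal C\,(3\mu^2-1)/2$, where

$$A=\int_{a_e}^{1}\omega S\,d\ln a=2\Big(\frac1F+\frac S3\Big)_{a_e}-2\Big(\frac1F+\frac S3\Big)_{a=1}.\tag{47}$$

The second form follows from $S'=-\frac32\omega S+3F'/F^2$. Since $S$ has the sign of $n$, $A$ is nonzero for every $n\ne0$. To first order in $n$, $A=\frac23n\,[\Omega_m(t_e)-\Omega_{m0}]$.

Let $\mathcal P(k)\propto k^{n_s-1}$ be the dimensionless spectrum of $\mathcal C$ at small $k$. The contribution of long waves to the quadrupole of the angular power spectrum is

$$\frac{dC_{\ell=2}}{d\ln k}=\frac{4\pi}{25}A^2\,\mathcal P(k)\,[1+o(1)]\qquad(k\to0).\tag{48}$$

Its integral diverges at $k=0$ whenever $n_s\le1$, and the measured value is $n_s\simeq0.965$ [21]. For $n\neq0$, the linear prediction for the quadrupole therefore depends on an infrared cutoff, unless the spectrum changes form beyond the horizon. In $\Lambda$CDM, $A=0$ and there is no such dependence.

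## V. Conclusion

We have integrated the linear scalar perturbations of $f(T)$ gravity with dust at all wavenumbers. The solution rests on the conservation of $(1+f_T)\mathcal R$, and the whole correction to the sub-horizon growing mode is the single term $S/k^2$.

For the power law model, Eq. (31) gives the growth index exactly. Its small-scale limit increases with $n$ for $n\ge-1/4$ and tends to the constant (33) at high redshift. At finite $k$ this constant is replaced by the behavior (34). For $0<|n|\le1/4$ and $\Omega_m\ge1/4$, the deviation of $\gamma$ from $\Lambda$CDM changes sign at the unique wavenumber (41). The bounds (43) and (44) guarantee the sub-horizon approximation on the usual survey scales, whereas Eq. (48) shows that the quadrupole is sensitive to arbitrarily long waves.

These results concern the linearized equations with radiation neglected. They do not settle the question of strong coupling around flat cosmological backgrounds [22], which affects all linear predictions of the theory.

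## References

[1] A. G. Riess *et al.*, Astron. J. **116**, 1009 (1998); S. Perlmutter *et al.*, Astrophys. J. **517**, 565 (1999).

[2] R. Ferraro and F. Fiorini, Phys. Rev. D **75**, 084031 (2007); G. R. Bengochea and R. Ferraro, Phys. Rev. D **79**, 124019 (2009); E. V. Linder, Phys. Rev. D **81**, 127301 (2010).

[3] L. Wang and P. J. Steinhardt, Astrophys. J. **508**, 483 (1998); E. V. Linder and R. N. Cahn, Astropart. Phys. **28**, 481 (2007).

[4] R. Zheng and Q.-G. Huang, JCAP **03** (2011) 002, arXiv:1010.3512.

[5] X. Fu, P. Wu and H. Yu, arXiv:1204.2333.

[6] P. Wu, H. Yu and X. Fu, JCAP **06** (2009) 019.

[7] S. Nesseris, S. Basilakos, E. N. Saridakis and L. Perivolaropoulos, Phys. Rev. D **88**, 103010 (2013).

[8] S. Basilakos, arXiv:1604.00264.

[9] H. Steigerwald, J. Bel and C. Marinoni, JCAP **05** (2014) 042.

[10] B. Li, T. P. Sotiriou and J. D. Barrow, Phys. Rev. D **83**, 104017 (2011), arXiv:1103.2786.

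[11] Y.-P. Wu and C.-Q. Geng, JHEP **11** (2012) 142, arXiv:1211.1778.

[12] A. Golovnev and T. Koivisto, arXiv:1808.05565. Equation and section numbers refer to the arXiv version.

[13] R. C. Nunes, arXiv:1802.02281; M. Hashim, A. A. El-Zant, W. El Hanafy and A. Golovnev, arXiv:2104.08311.

[14] S. Capozziello, M. Caruana, G. Farrugia, J. Levi Said and J. Sultana, arXiv:2308.15995.

[15] M. Bouhmadi-López, C. G. Boiza, M. Petronikolou and E. N. Saridakis, arXiv:2601.22225.

[16] M. Hashim, E. Di Valentino, J. Levi Said and W. El Hanafy, arXiv:2606.31324.

[17] J. M. Bardeen, Phys. Rev. D **22**, 1882 (1980); E. Bertschinger, Astrophys. J. **648**, 797 (2006).

[18] D. J. Heath, Mon. Not. R. Astron. Soc. **179**, 351 (1977).

[19] D. Wands, K. A. Malik, D. H. Lyth and A. R. Liddle, Phys. Rev. D **62**, 043527 (2000); D. H. Lyth and D. Wands, arXiv:astro-ph/0306498.

[20] R. K. Sachs and A. M. Wolfe, Astrophys. J. **147**, 73 (1967).

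[21] N. Aghanim *et al.* (Planck Collaboration), Astron. Astrophys. **641**, A6 (2020).

[22] S. Bahamonde *et al.*, arXiv:2203.00619; Y.-M. Hu *et al.*, arXiv:2302.03545.
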